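\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\ms}[1]{{\mathscr #1}}

\title[The diffusive limit of condensing zero-range processes]
{A short proof of the diffusive limit of condensing zero-range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beltr\'an, Jara and Landim showed that condensing zero-range processes on
a finite set converge, in the diffusive scale, to the unique solution of a
martingale problem on the simplex, and that this solution never leaves a
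face it has reached. We give a short, self-contained proof. It does not
assume reversibility, and it includes the critical case treated by
Beltr\'an, Choi and Landim. A linear program shows that the domain of the
generator is dense, and absorption is reduced to a one-dimensional estimate
of Bessel type.
\end{abstract}

\maketitle

\section{Introduction}

When the jump rate out of a site with $n$ particles behaves as $1+b/n$,
with $b$ large enough, a zero-range process at high density stores a
macroscopic part of its mass on one site \cite{jmp,gss}. On a fixed finite
set with $N$ particles, several time scales are involved. The fluid limit
on the scale $N$ is described in \cite{abcj}, and the motion of the
condensate on the scale $N^{1+b}$ in \cite{bl}. This article concerns the
intermediate scale $N^2$, on which the condensate is formed.

\smallskip\noindent{\bf Absorbed diffusions.}
On this scale the vector of mass fractions converges to a diffusion on the
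simplex, with a drift of order $b/x_j$ towards the face $\{x_j=0\}$. A
coordinate which reaches zero stays there, and the remaining ones continue
as a diffusion of the same kind. The limit is characterized by a martingale
problem whose test functions satisfy an oblique derivative condition on each
face. These results are due to Beltr\'an, Jara and Landim \cite{bjl} for
$b>1$. Beltr\'an, Choi and Landim \cite{bcl} extended them to $b=1$, and
corrected a flaw in the construction of the superharmonic functions of
\cite{bjl}.

\smallskip\noindent{\bf Earlier proofs.}
Most of the work in both articles goes into test functions. In \cite{bjl},
a decomposition of $\bb R^A$ into $2^{|A|}$ cones gives, for each set $A$ of
sites, a substitute for the Euclidean norm which satisfies the boundary
conditions. From these norms one builds cutoffs and superharmonic functions
attached to all the faces. The proof in \cite{bcl} uses such norms to extend
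the martingale problem to a class of discontinuous functions, and finds a
superharmonic function in the larger class. Both proofs reach uniqueness
through one further martingale problem.

\smallskip\noindent{\bf Results.}
We prove existence, uniqueness, absorption and convergence for all $b\ge1$
without the adapted norms, the extended domain or a second martingale
problem. The theorems are those of \cite{bjl,bcl}, and our contribution is
the proof. It rests on two observations.

First, the domain of the generator is a \emph{dense} algebra, because each
coordinate is the value of a linear program whose minimizers satisfy the
boundary conditions (Lemma \ref{dense}). Cutoffs, tightness and the
replacement of the jump rates by their limits all follow from density in a
few lines.

Second, no superharmonic function in the domain is needed. To prevent a site
$j$ from being refilled, we follow a single linear function $Y$ of the
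process. While $j$ is occupied, $Y$ satisfies the differential inequality of
a Bessel process of dimension $1-b\le 0$, up to a bounded drift. By induction
on the number of empty sites, $j$ can only be refilled when $Y=0$. An estimate
on the upcrossings of $Y$ then excludes this last possibility.

\smallskip\noindent{\bf Sources of the argument.}
We keep from \cite{bjl} the general plan, the harmonic projection of Section
\ref{sharm}, the expansion in Lemma \ref{taylor} and the arguments of
Subsection \ref{sadd}, and we reprove everything we use. The device of
mollifying a piecewise linear function which is constant in the oblique
directions outside the orthant also comes from \cite[Section 8]{bjl}; a
similar one-sided smoothing appears in \cite{lz}. Our formula for this
function is suggested by the linear programming description of oblique
reflection \cite{hr,cm}, and the link between oblique reflection and the
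present model is developed in \cite{abcj}. Discarding a test function when a
coordinate vanishes, as we do in Section \ref{sabs}, is close in spirit to
the discontinuous functions of \cite{bcl}. Tightness through a dense algebra
and the use of correctors are standard tools \cite{ek}.

\section{Notation and Results}

\noindent{\bf 2.1. The underlying Markov chain.}
Let $S$ be a finite set with at least two points, and let $r(j,k)$ be the
rates of an irreducible Markov chain $(\xi_t)$ on $S$, with $r(j,j)=0$. Put
$\lambda(j)=\sum_k r(j,k)$, and fix a positive invariant measure $(m_j)$, not
necessarily reversible. We regard functions on $S$ as vectors of $\bb R^S$,
whose canonical basis is $(\bs e_j)$. With
$\bs v_j=\sum_k r(j,k)(\bs e_k-\bs e_j)$, the generator of the chain is
$\mc Lu(j)=\bs v_j\cdot u$. Invariance means that $\sum_j m_j\bs v_j=0$, and
gives the two expressions of the Dirichlet form
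\begin{equation*}
\mc E(u)\;=\;\frac12\sum_{j,k\in S}m_j\,r(j,k)\,[u(k)-u(j)]^2
\;=\;-\sum_{j\in S}m_j\,u(j)\,\mc Lu(j)\;.
\end{equation*}
We write $\mb P_i$ for the law of the chain started from $i$, and $T_B$ for
the hitting time of $B\subseteq S$.

\smallskip\noindent{\bf 2.2. Condensing zero-range processes.}
Fix $b\ge1$ and functions $g_j:\{0,1,\dots\}\to\bb R_+$ with $g_j(0)=0$ and
\begin{equation}\label{rates}
\lim_{n\to\infty}n\Big(\frac{g_j(n)}{m_j}-1\Big)\;=\;b\;,\quad j\in S\;.
\end{equation}
A site $j$ holding $n$ particles sends one of them to $k$ at rate
$g_j(n)r(j,k)$. Let $\Sigma=\{x\in\bb R_+^S:\sum_jx_j=1\}$ and
$\Sigma_N=\Sigma\cap N^{-1}\bb Z^S$. If there are $N$ particles and time is
accelerated by $N^2$, the mass fractions form a Markov chain on $\Sigma_N$
with generator
\begin{equation*}
\mf L_NF(x)\;=\;N^2\sum_{j,k\in S}g_j(Nx_j)\,r(j,k)\,
\Big[F\Big(x+\frac{\bs e_k-\bs e_j}{N}\Big)-F(x)\Big]\;.
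\end{equation*}
Its law on the Skorohod space $D(\bb R_+,\Sigma)$, when it starts from $x$, is
denoted by $\bb P^N_x$.

\smallskip\noindent{\bf 2.3. Martingale problem.}
Let $C^2(\Sigma)$ consist of the restrictions to $\Sigma$ of the functions in
$C^2(\bb R^S)$. Only derivatives tangent to $\Sigma$ will occur. For
$F\in C^2(\Sigma)$ set
\begin{gather*}
Q_jF(x)\;=\;\mb 1\{x_j>0\}\,\frac{\bs v_j\cdot\nabla F(x)}{x_j}\;,\qquad
\Delta_jF\;=\;\sum_{k\in S}r(j,k)\,(\partial_{x_k}-\partial_{x_j})^2F\;,\\
\mf LF\;=\;\sum_{j\in S}m_j\Big\{b\,Q_jF+\frac12\,\Delta_jF\Big\}\;.
\end{gather*}
Thus $\mf L$ has drift $\mb b(x)=b\sum_j\mb 1\{x_j>0\}\,m_j\bs v_j/x_j$ and
constant second-order coefficients.

\begin{definition}
For $A\subseteq S$, $\mc D_A$ is the set of all $F\in C^2(\Sigma)$ such that
$Q_jF$ is continuous on $\Sigma$ for every $j\in A$. We abbreviate
$\mc D_{\{j\}}$ to $\mc D_j$.
\end{definition}

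Let $X_t$ be the coordinate process and $(\ms F_t)$ its natural filtration. A
probability measure $\bb P$ on $C(\bb R_+,\Sigma)$ is a \emph{solution} of the
$\mf L$-martingale problem if
\begin{equation*}
M^H_t\;=\;H(X_t)-\int_0^t\mf LH(X_s)\,ds
\end{equation*}
is a $\bb P$-martingale for each $H\in\mc D_S$. Equivalently,
\begin{equation}\label{mp}
\bb E\big[\,G(X_{s_1},\dots,X_{s_n})\,(M^H_t-M^H_s)\,\big]\;=\;0
\end{equation}
for all $H\in\mc D_S$, all continuous $G$ and all $s_1,\dots,s_n\le s<t$.

\begin{theorem}\label{tuniq}
For every $x\in\Sigma$, the $\mf L$-martingale problem has exactly one
solution $\bb P_x$ such that $\bb P_x[X_0=x]=1$.
\end{theorem}

\noindent{\bf 2.4. An absorbed diffusion.}
Write $\ms A(x)=\{j:x_j=0\}$ for the set of empty sites and
$\ms B(x)=S\setminus\ms A(x)$ for the set of occupied ones.

\begin{theorem}\label{tabs}
Under any solution of the $\mf L$-martingale problem, almost surely,
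$\ms A(X_s)\subseteq\ms A(X_t)$ for all $s\le t$.
\end{theorem}

\noindent{\bf 2.5. Behavior after absorption.}
Let $B\subseteq S$, $|B|\ge2$. We identify $\bb R^B$ with the vectors which
vanish outside $B$, and put $\Sigma_B=\Sigma\cap\bb R^B$. The trace of
$(\xi_t)$ on $B$ is the irreducible chain with rates
\begin{equation*}
r^B(j,k)\;=\;\sum_{i\in S}r(j,i)\,\mb P_i[\xi_{T_B}=k]\;,\quad j\ne k\in B\;.
\end{equation*}
Replacing $(S,r,m)$ by $(B,r^B,m|_B)$ in the definitions above gives
$\bs v^B_j$, $\mc L^B$, $\mc E^B$, $\mb b^B$ and $\mf L_B$, together with an
$\mf L_B$-martingale problem on $\Sigma_B$. Let $\sigma_0=0$, and let
$\sigma_{n+1}$ be the first time after $\sigma_n$ at which a coordinate in
$\ms B(X_{\sigma_n})$ vanishes.

\begin{proposition}\label{pafter}
The family $(\bb P_x)$ is strong Markov and weakly continuous in $x$. If
$x\in\Sigma_B$, $|B|\ge2$, then $\bb P_x$ solves the $\mf L_B$-martingale
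problem. If $x$ is not a vertex of $\Sigma$, then $\bb E_x[\sigma_1]$ is
bounded by a constant independent of $x$.
\end{proposition}

\noindent{\bf 2.6. The nucleation phase.}
The diffusion just described is the scaling limit of the particle system.

\begin{theorem}\label{tconv}
If $x_N\in\Sigma_N$ and $x_N\to x$, then $\bb P^N_{x_N}$ converges weakly to
$\bb P_x$ on $D(\bb R_+,\Sigma)$.
\end{theorem}

Theorem \ref{tabs} is proved in Section \ref{sabs}, and the uniqueness in
Theorem \ref{tuniq} in Section \ref{suniq}. The other statements are proved in
Section \ref{sex}.

\section{Harmonic Extension}\label{sharm}

Fix $B\subseteq S$, $|B|\ge2$. For $w\in\bb R^B$, let
$\hat w(i)=\mb E_i[w(\xi_{T_B})]$, $i\in S$, be its harmonic extension. By the
Markov property and the definition of $r^B$,
\begin{equation}\label{trace}
\mc L\hat w=0\ \text{ on }S\setminus B\;,\qquad
\mc L\hat w=\mc L^Bw\ \text{ on }B\;.
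\end{equation}
It follows that $m|_B$ is invariant for $r^B$ and that
$\mc E(\hat w)=\mc E^B(w)$. Define the linear map
$\Upsilon:\bb R^S\to\bb R^B$ by $w\cdot\Upsilon x=\hat w\cdot x$ for all
$w\in\bb R^B$. It maps $\Sigma$ to $\Sigma_B$ and is the identity on
$\Sigma_B$.

\begin{lemma}\label{harm}
If $f\in C^2(\Sigma_B)$, then $f\circ\Upsilon\in\mc D_{S\setminus B}$, and
$\mf L(f\circ\Upsilon)=\mf L_Bf$ on $\Sigma_B$.
\end{lemma}

\begin{proof}
By \eqref{trace}, $\Upsilon\bs v_j=0$ for $j\notin B$, and
$\Upsilon\bs v_j=\bs v_j^B$ for $j\in B$. The chain rule gives the first claim
and the equality of the first-order terms. For the second-order terms we need
\begin{equation*}
\sum_{j,k\in S}m_j\,r(j,k)\,q\big(\Upsilon(\bs e_k-\bs e_j)\big)
\;=\;\sum_{j,k\in B}m_j\,r^B(j,k)\,q(\bs e_k-\bs e_j)
\end{equation*}
when $q$ is the Hessian form of $f$. For $q(z)=(w\cdot z)^2$ this is the
identity $\mc E(\hat w)=\mc E^B(w)$, and such squares span all quadratic forms.
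\end{proof}

\section{The domain of the generator}

Since $Q_j$ obeys the product rule and the chain rule, each $\mc D_A$ is an
algebra which contains the constants and is stable under composition with
smooth real functions. Also, $F\in\mc D_j$ as soon as $\bs v_j\cdot\nabla F$
vanishes near $\{x_j=0\}$. Fix, for the rest of the article, a smooth
nondecreasing function $\Theta$ which equals $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$.

\begin{lemma}\label{dense}
The algebra $\mc D_S$ is dense in $C(\Sigma)$ for the uniform norm.
\end{lemma}

\begin{proof}
By the Weierstrass theorem, it suffices to approximate a coordinate $x_k$. Let
\begin{gather*}
U\;=\;\big\{u\in[0,1]^S:\ u(k)=1,\ \ \mc Lu(j)\ge0\ \text{ for all }j\ne k\big\}\;,\\
\Phi(y)\;=\;\min_{u\in U}\,u\cdot y\;,\quad y\in\bb R^S\;.
\end{gather*}
The set $U$ is compact and contains $\bs e_k$. Hence $\Phi(y)=y_k$ on
$\bb R^S_+$, and $\Phi$ is $1$-Lipschitz for the $\ell^1$ norm.

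Suppose that $j\ne k$ and $y_j<0$, and let $u$ be a minimizer for $y$. Then
$\mc Lu(j)=0$. If not, raise $u(j)$ to the average
$\lambda(j)^{-1}\sum_ir(j,i)u(i)\le1$. This makes $\mc Lu(j)$ zero and does not
decrease $\mc Lu$ elsewhere, so the new vector is in $U$. But it has a strictly
smaller product with $y$, a contradiction. Consequently
$\Phi(y+t\bs v_j)\le u\cdot(y+t\bs v_j)=\Phi(y)$ for all $t\in\bb R$.
Exchanging the two points, we get
\begin{equation}\label{flat}
\Phi(y+t\bs v_j)=\Phi(y)\quad\text{if $y$ and $y+t\bs v_j$ both have a negative
$j$-th coordinate.}
\end{equation}

Let $\varphi$ be a smooth probability density supported in
$[\epsilon,2\epsilon]^S$, and put
$F(x)=\int\Phi(x-z)\varphi(z)\,dz$ and $\rho=2|S|\epsilon$. The function $F$ is
smooth, and $|F(x)-x_k|\le\rho$ on $\Sigma$. By \eqref{flat},
$\bs v_j\cdot\nabla F(x)=0$ if $j\ne k$ and $x_j<\epsilon$. Thus $F$ belongs to
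$\mc D_{S\setminus\{k\}}$, and so does $H=F\,\Theta(F/2\rho)$. Since $H(x)=0$
for $x_k\le\rho$, we have $H\in\mc D_S$. Finally, $|H(x)-x_k|\le5\rho$ on
$\Sigma$, and $\epsilon>0$ is arbitrary.
\end{proof}

For nonempty $B\subseteq S$ and $\delta>0$, let
$\Lambda_B(\delta)=\{x\in\Sigma:\min_{j\in B}x_j\ge\delta\}$. While the process
is in this set, the boundary conditions indexed by $B$ can be ignored.

\begin{lemma}\label{local}
Let $F\in\mc D_{S\setminus B}$ and $\delta>0$. There is $\chi\in\mc D_S$, equal
to $1$ near $\Lambda_B(\delta)$, such that $H=\chi F\in\mc D_S$. In particular,
$H=F$ and $\mf LH=\mf LF$ on $\Lambda_B(\delta)$.
\end{lemma}

\begin{proof}
Lemma \ref{dense} provides $G\in\mc D_S$ with $G>2$ on $\Lambda_B(\delta)$ and
$G<1$ on the compact set $\{\min_{j\in B}x_j\le\delta/2\}$. Take
$\chi=\Theta(G)$. Then $\chi F$ lies in the algebra $\mc D_{S\setminus B}$, and
it vanishes near $\{x_j=0\}$ for each $j\in B$.
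\end{proof}

\section{Absorption at the boundary}\label{sabs}

\begin{proof}[Proof of Theorem \ref{tabs}]
Let $\bb P$ be a solution. For $j\in A\subsetneq S$, call $s\ge0$ a
\emph{departure time for $(A,j)$} if $\ms A(X_s)=A$ and $X(j)>0$ on some
interval $(s,s+h)$, $h>0$. If a coordinate vanishes and is positive at a later
time $t$, its last zero before $t$ is a departure time. So it is enough to show
that, almost surely, there are no departure times.

We use induction on $|A|$. Fix $(A,j)$, put $B=S\setminus A$, and assume that
almost surely there is no departure time for any $(A',j)$ with
$j\in A'\subsetneq A$. For $A=\{j\}$ this assumption is empty.

\smallskip\noindent{\bf A. A one-dimensional inequality.}
Let $u(i)=\mb P_i[T_{\{j\}}<T_B]$. Then $0\le u\le 1$, $u(j)=1$, $u=0$ on $B$,
$\mc Lu=0$ on $A\setminus\{j\}$, and $\mc Lu\ge0$ on $B$. Hence
\begin{equation*}
c\;:=\;\mc E(u)\;=\;-m_j\,\mc Lu(j)\;=\;\sum_{i\in B}m_i\,\mc Lu(i)\;.
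\end{equation*}
Write $y=u\cdot x$ and $Y_t=u\cdot X_t$, and note that
\begin{equation}\label{sand}
x_j\;\le\;y\;\le\;\sum_{i\in A}x_i\;.
\end{equation}
Fix $\delta>0$. For $\epsilon>0$, define
\begin{equation*}
\psi_\epsilon(y)\;=\;\int_0^y s\,e^{-bs/\delta}\,\Theta(s/\epsilon)\,ds\;,
\qquad F(x)\;=\;\psi_\epsilon(u\cdot x)\;.
\end{equation*}
The function $\psi_\epsilon$ is smooth, nondecreasing, and zero on
$[0,\epsilon]$. As $\bs v_i\cdot\nabla F=\psi'_\epsilon(y)\,\mc Lu(i)$, we have
$F\in\mc D_{A\setminus\{j\}}$. If $x\in\Lambda_B(\delta)$ and $x_j>0$, then
\begin{equation}\label{bessel}
\begin{split}
\mf LF(x)\;&=\;c\,\psi_\epsilon''(y)+b\,\psi_\epsilon'(y)
\Big\{\sum_{i\in B}\frac{m_i\,\mc Lu(i)}{x_i}-\frac{c}{x_j}\Big\}\\
&\le\;c\,\Big\{\psi_\epsilon''(y)
+\Big(\frac b\delta-\frac1y\Big)\psi_\epsilon'(y)\Big\}\\
&=\;c\,e^{-by/\delta}\,\frac y\epsilon\,\Theta'\Big(\frac y\epsilon\Big)
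\;\le\;C\,\mb 1\{0<y<2\epsilon\}\;,
\end{split}
\end{equation}
where $C=2c\,\|\Theta'\|_\infty$ does not depend on $\epsilon$. The first
inequality uses $x_j\le y$ and $b\ge1$. This is the only point in the proofs of
the three theorems where $b\ge1$ is needed.

\smallskip\noindent{\bf B. Upcrossings.}
Fix $0\le q<t$, and set
\begin{gather*}
\tau=\inf\{s\ge q:\min_{i\in B}X_s(i)\le\delta\}\;,\qquad T=t\wedge\tau\;,\qquad
\beta_0=\inf\{s\ge q:Y_s=0\}\;,\\
\Gamma=\Gamma(q,t,\delta)=\{\beta_0\le t<\tau,\ X_t(j)>0\}\;.
\end{gather*}
None of these depends on $\epsilon$. We shall prove that $\bb P[\Gamma]=0$. For
$n\ge1$, define the stopping times
\begin{gather*}
\alpha_n=\inf\{s\ge\beta_{n-1}:Y_s=\epsilon\}\;,\qquad
\beta_n=\inf\{s\ge\alpha_n:Y_s=0\}\;,\\
\zeta_n=\inf\{s\ge\alpha_n:X_s(j)=0\}\;.
\end{gather*}
By continuity $\beta_n\to\infty$, and by \eqref{sand} $\zeta_n\le\beta_n$. In
particular the intervals $[\alpha_n,\zeta_n)$ are disjoint. Let
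\begin{equation*}
D_n\;=\;\psi_\epsilon(Y_{\zeta_n\wedge T})-\psi_\epsilon(Y_{\alpha_n\wedge T})\;.
\end{equation*}
Then $D_n\ge0$, because either $\alpha_n\ge T$ and $D_n=0$, or the second term
is $\psi_\epsilon(\epsilon)=0$. Moreover,
\begin{equation}\label{one}
\bb E[D_n]\;\le\;C\,\bb E\Big[\int_{\alpha_n\wedge T}^{\zeta_n\wedge T}
\mb 1\{0<Y_s<2\epsilon\}\,ds\Big]\;.
\end{equation}
To see this, let $0<\kappa<\delta$ and
$\zeta_n^\kappa=\inf\{s\ge\alpha_n:X_s(j)\le\kappa\}$. If
$\alpha_n\wedge T<\zeta^\kappa_n\wedge T$, the process stays in
$\Lambda_B(\delta)\cap\Lambda_{B\cup\{j\}}(\kappa)$ between these two times.
Lemma \ref{local} provides $H\in\mc D_S$ with $H=F$ and $\mf LH=\mf LF$ on
$\Lambda_{B\cup\{j\}}(\kappa)$. Optional stopping for $M^H$ and \eqref{bessel}
give \eqref{one} with $\zeta_n^\kappa$ in place of $\zeta_n$. As
$\kappa\downarrow0$ we have $\zeta_n^\kappa\uparrow\zeta_n$, and \eqref{one}
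follows by bounded convergence.

\smallskip\noindent{\bf C. The induction hypothesis.}
We claim that, almost surely,
\begin{equation}\label{path}
\psi_\epsilon(Y_t)\,\mb 1_\Gamma\;\le\;\sum_{n\ge1}D_n\;.
\end{equation}
We may assume that $\Gamma$ occurs and that $Y_t>\epsilon$. Then $T=t$, and
$t\in[\alpha_n,\beta_n)$ for some $n\ge1$. Suppose that $\zeta_n\le t$. The last
zero $s$ of $X(j)$ before $t$ is then a departure time in $[\alpha_n,t)$. We
have $\ms A(X_s)\subseteq A$ because $q\le s<\tau$, and $\ms A(X_s)\ne A$ by
\eqref{sand}, because $Y_s>0$. The induction hypothesis rules this out. Hence
$\zeta_n>t$ and $D_n=\psi_\epsilon(Y_t)$, which proves \eqref{path}.

\smallskip\noindent{\bf D. Conclusion.}
By \eqref{one} and \eqref{path},
\begin{equation*}
\bb E\big[\psi_\epsilon(Y_t)\,\mb 1_\Gamma\big]\;\le\;
C\,\bb E\Big[\int_0^t\mb 1\{0<Y_s<2\epsilon\}\,ds\Big]\;.
\end{equation*}
Let $\epsilon\downarrow0$. The right-hand side tends to zero by bounded
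convergence. On the left, $\psi_\epsilon(Y_t)$ increases to
$\int_0^{Y_t}se^{-bs/\delta}ds$, which is strictly positive on $\Gamma$ by
\eqref{sand}. Therefore $\bb P[\Gamma]=0$.

Finally, let $s$ be a departure time for $(A,j)$. Then $Y_s=0$ and $X_s(i)>0$
for all $i\in B$. By continuity, $\Gamma(q,t,\delta)$ occurs for some rational
numbers $q\le s<t$ and $\delta>0$. The union of these countably many events is
null, and the induction is complete.
\end{proof}

\section{Uniqueness}\label{suniq}

Until the next coordinate vanishes, a solution obeys an equation with a locally
Lipschitz drift.

\begin{lemma}\label{first}
Let $\bb P$ be a solution starting from $x$, and suppose that $B=\ms B(x)$ has
at least two elements. The law of $(X_{t\wedge\sigma_1})_{t\ge0}$ is determined
by $x$, $b$, $r^B$ and $m|_B$.
\end{lemma}

\begin{proof}
By Theorem \ref{tabs}, the process stays in $\Sigma_B$. Let
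$0<\delta<\min_{j\in B}x_j$ and
$\tau_\delta=\inf\{t:\min_{j\in B}X_t(j)\le\delta\}$. Lemmas \ref{harm} and
\ref{local} show that
\begin{equation}\label{stop}
f(X_{t\wedge\tau_\delta})-\int_0^{t\wedge\tau_\delta}\mf L_Bf(X_s)\,ds
\end{equation}
is a martingale for every $f\in C^2(\Sigma_B)$. Taking $f$ linear and then
quadratic, we find that
\begin{equation*}
M_t\;=\;X_{t\wedge\tau_\delta}-x-\int_0^{t\wedge\tau_\delta}\mb b^B(X_s)\,ds
\end{equation*}
is a continuous martingale with
$\langle w\cdot M\rangle_t=2\,\mc E^B(w)\,(t\wedge\tau_\delta)$ for all
$w\in\bb R^B$. Continue $M$ after $\tau_\delta$ by an independent Brownian
motion with covariance form $2\mc E^B$. By L\'evy's characterization, the
resulting process $W$ is itself such a Brownian motion. Up to time
$\tau_\delta$, $X$ solves
\begin{equation*}
Z_t\;=\;x+W_t+b\sum_{j\in B}m_j\,\bs v^B_j\int_0^t\frac{ds}{Z_s(j)\vee\delta}\;.
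\end{equation*}
The drift here is Lipschitz, so the equation has a unique solution $Z$, and $Z$
is a continuous function of the path $W$. Thus $X_{\cdot\wedge\tau_\delta}$ is
$Z$ stopped when one of its coordinates first reaches $\delta$, and its law is
determined. To conclude, let $\delta\downarrow0$ and note that
$\tau_\delta\uparrow\sigma_1$.
\end{proof}

The next lemma is the usual conditioning principle for martingale problems; see
\cite[Chapter 6]{sv}.

\begin{lemma}\label{cond}
Let $\bb P$ be a solution and $\sigma$ a stopping time. On $\{\sigma<\infty\}$,
outside a null set in $\ms F_\sigma$, the regular conditional law of
$(X_{\sigma+t})_{t\ge0}$ given $\ms F_\sigma$ is a solution starting from
$X_\sigma$.
\end{lemma}

\begin{proof}
Each single identity \eqref{mp} holds almost surely for the conditional law, by
optional stopping on the events $\{\sigma\le n\}$. Countably many of these
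identities imply all the others, because the paths are continuous and the spaces
$C(\Sigma^n)$ and $\{(H,\mf LH):H\in\mc D_S\}\subset C(\Sigma)^2$ are separable.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{tuniq}]
We use induction on $|\ms B(x)|$. If $x$ is a vertex, the path is constant by
Theorem \ref{tabs}. Otherwise, two solutions starting from $x$ agree on
$\ms F_{\sigma_1}$, the $\sigma$-field generated by the stopped path, by Lemma
\ref{first}. On $\{\sigma_1<\infty\}$, Theorem \ref{tabs} gives
$\ms B(X_{\sigma_1})\subsetneq\ms B(x)$. By Lemma \ref{cond} and the induction
hypothesis, the conditional laws of the path after $\sigma_1$ agree as well.
\end{proof}

\section{Existence}\label{sex}

We obtain a solution as a limit of zero-range processes. Rates satisfying
\eqref{rates} exist, for instance $g_j(n)=m_j(1+b/n)$, $n\ge1$. For
$x\in\Sigma_N$, put $\gamma_j(x)=g_j(Nx_j)/m_j-1$, omitting $N$ from the
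notation. By \eqref{rates},
\begin{equation}\label{gam}
\gamma_j(x)=O(1)\qquad\text{and}\qquad x_j\,\gamma_j(x)=O(1/N)\;.
\end{equation}
All error terms in this section are uniform in $x\in\Sigma_N$.

\subsection{Tightness}

\begin{lemma}\label{taylor}
For $H\in\mc D_S$,
\begin{equation*}
\mf L_NH\;=\;\mf LH+\frac12\sum_{j\in S}m_j\,\gamma_j\,\Delta_jH+o(1)\;.
\end{equation*}
In particular, $\mf L_NH=O(1)$.
\end{lemma}

\begin{proof}
By continuity, $\bs v_j\cdot\nabla H=x_j\,Q_jH$ on all of $\Sigma$. Taylor's
formula and the identity $\sum_jm_j\bs v_j=0$ give
\begin{equation*}
\mf L_NH\;=\;\sum_{j\in S}m_j\,(Nx_j\gamma_j)\,Q_jH
+\frac12\sum_{j\in S}m_j\,(1+\gamma_j)\,\Delta_jH+o(1)\;.
\end{equation*}
It remains to see that $(Nx_j\gamma_j-b)\,Q_jH=o(1)$. Both factors are bounded.
The first is $o(1)$ on $\{x_j\ge N^{-1/2}\}$, by \eqref{rates}. The second is
$o(1)$ on $\{x_j<N^{-1/2}\}$, since $Q_jH$ is continuous and vanishes on
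$\{x_j=0\}$.
\end{proof}

\begin{proposition}\label{tight}
Every sequence $\bb P^N_{x_N}$ is tight, and its limit points are carried by
$C(\bb R_+,\Sigma)$.
\end{proposition}

\begin{proof}
If $H\in\mc D_S$, then $H^2\in\mc D_S$. Dynkin's formula for $(H-H(x))^2$ and
Lemma \ref{taylor} give $\bb E^N_x[(H(X_t)-H(x))^2]\le C_H\,t$, with $C_H$
independent of $N$ and $x$. Approximating the coordinates by Lemma \ref{dense},
we obtain
\begin{equation*}
\lim_{t\to0}\,\sup_N\,\max_{x\in\Sigma_N}\bb E^N_x\|X_t-x\|\;=\;0\;.
\end{equation*}
By the strong Markov property, $X_{\tau_N+t_N}-X_{\tau_N}\to0$ in probability
for all bounded stopping times $\tau_N$ and all $t_N\downarrow0$. As $\Sigma$ is
compact, this implies tightness by Aldous' criterion \cite{al}. The jumps have
size $O(1/N)$, so the limit points have continuous paths.
\end{proof}

\subsection{Characterization of limit points}

The extra term in Lemma \ref{taylor} is removed by a linear corrector.

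\begin{lemma}\label{replace}
For $\phi\in C(\Sigma)$, $j\in S$ and $t>0$,
\begin{equation*}
\bb E^N_x\Big[\int_0^t(\gamma_j\phi)(X_s)\,ds\Big]\;=\;o(1)\;.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $k\in S$. The function $\bs e_j/m_j-\bs e_k/m_k$ has mean zero under $m$, so
by irreducibility it equals $\mc Lu$ for some $u$. For $\ell(x)=u\cdot x$ we have
\begin{equation*}
\mf L_N\ell(x)\;=\;N\sum_{i\in S}g_i(Nx_i)\,\mc Lu(i)\;=\;N(\gamma_j-\gamma_k)(x)\;.
\end{equation*}
Let $H\in\mc D_S$. Since $H$ and $\ell$ are Lipschitz,
$\mf L_N(H\ell)-H\mf L_N\ell-\ell\,\mf L_NH=O(1)$. Lemma \ref{taylor} therefore
gives $\mf L_N(H\ell)=N(\gamma_j-\gamma_k)H+O(1)$, and by Dynkin's formula
\begin{equation*}
\bb E^N_x\Big[\int_0^t\big((\gamma_j-\gamma_k)H\big)(X_s)\,ds\Big]\;=\;o(1)\;.
\end{equation*}
By Lemma \ref{dense} and \eqref{gam}, this extends to all $H\in C(\Sigma)$. Take
$H=x_k\phi$ and sum over $k$. The result follows because
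$\sum_k(\gamma_j-\gamma_k)x_k=\gamma_j+O(1/N)$, again by \eqref{gam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tconv} and of existence in Theorem \ref{tuniq}]
Let $x\in\Sigma$ and $x_N\to x$. With the notation of \eqref{mp}, the Markov
property at time $s$ and Dynkin's formula give
\begin{multline*}
\Big|\,\bb E^N_{x_N}\big[G(X_{s_1},\dots,X_{s_n})\,(M^H_t-M^H_s)\big]\,\Big|\\
\le\;\|G\|_\infty\max_{z\in\Sigma_N}\Big|\,\bb E^N_z\Big[\int_0^{t-s}
(\mf L_NH-\mf LH)(X_a)\,da\Big]\Big|\;.
\end{multline*}
The right-hand side tends to zero by Lemmas \ref{taylor} and \ref{replace}. The
functional on the left is bounded, and it is continuous in the Skorohod topology
at every continuous path. By Proposition \ref{tight}, limit points of
$\bb P^N_{x_N}$ exist, and each of them satisfies \eqref{mp} and starts from $x$.
This proves existence. By uniqueness, the whole sequence converges to $\bb P_x$.
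\end{proof}

\subsection{Additional properties}\label{sadd}

The three theorems are now proved. We finish with the description of the limit.

\begin{proof}[Proof of Proposition \ref{pafter}]
Let $x_n\to x$. By Theorem \ref{tconv}, there are $N_n\uparrow\infty$ and
$z_n\in\Sigma_{N_n}$ such that $\|z_n-x_n\|\le1/n$ and $\bb P^{N_n}_{z_n}$ is
within Prohorov distance $1/n$ of $\bb P_{x_n}$. The same theorem gives
$\bb P^{N_n}_{z_n}\to\bb P_x$, hence $\bb P_{x_n}\to\bb P_x$. The strong Markov
property follows from Lemma \ref{cond} and uniqueness.

Next, let $x\in\Sigma_B$, and let $\bb Q_x$ be the solution of the
$\mf L_B$-martingale problem, given by Theorem \ref{tuniq} for $(B,r^B,m|_B)$.
If $x$ is a vertex, both $\bb P_x$ and $\bb Q_x$ are carried by the constant
path. Otherwise let $B'=\ms B(x)$. By \eqref{trace}, the trace of $r^B$ on $B'$
is $r^{B'}$, so Lemma \ref{first} shows that $\bb P_x=\bb Q_x$ on
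$\ms F_{\sigma_1}$. The strong Markov property and induction on $|B'|$ give
$\bb P_x=\bb Q_x$.

Finally, let $B=\ms B(x)$, $|B|\ge2$, and $f(z)=\sum_{j\in B}z_j^{b+2}$. We have
$\mc L^B\bs e_j(k)\ge0$ for $k\ne j$, and
$m_j\mc L^B\bs e_j(j)=-\mc E^B(\bs e_j)$. Hence, in the interior of $\Sigma_B$,
\begin{equation*}
\mf L_Bf(z)\;\ge\;(b+2)\sum_{j\in B}\mc E^B(\bs e_j)\,z_j^b\;\ge\;
(b+2)\,|B|^{-b}\min_{j\in B}\mc E^B(\bs e_j)\;=:\;c_B\;>\;0\;.
\end{equation*}
Since $0\le f\le1$, \eqref{stop} yields $\bb E_x[t\wedge\tau_\delta]\le1/c_B$.
Let $t\uparrow\infty$ and $\delta\downarrow0$.
\end{proof}

The second martingale problem of \cite[Theorem 2.5]{bjl}, which we did not need,
can be recovered as follows. Let $F:\Sigma\to\bb R$ be such that, for each $B$
with $|B|\ge2$, its restriction to the interior of $\Sigma_B$ is a $C^2$ function
$f_B$ with compact support. Put $\ms LF=\mf L_Bf_B$ on that interior, and
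$\ms LF=0$ at the vertices. Choose $\delta$ so that the support of $f_B$ lies in
$\Lambda_B(\delta)$, and let $H_B=\chi\cdot(f_B\circ\Upsilon)$ be given by Lemma
\ref{local}. Then $H_B=f_B$ and $\mf LH_B=\mf L_Bf_B$ on all of $\Sigma_B$. For
$B=\{j\}$, let $H_B$ be the constant $F(\bs e_j)$. Splitting $[0,t]$ at the times
$\sigma_n$, and using Theorem \ref{tabs} and the fact that $f_B$ vanishes on the
boundary of $\Sigma_B$, we get
\begin{multline*}
F(X_t)-\int_0^t\ms LF(X_s)\,ds-\sum_{n\ge1:\ \sigma_n\le t}F(X_{\sigma_n})\\
=\;F(X_0)+\sum_{B\ne\varnothing}\int_0^t\mb 1\{\ms B(X_s)=B\}\,dM^{H_B}_s\;,
\end{multline*}
which is a $\bb P_x$-martingale.

\end{document}
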